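# Hysteresis of interacting atomic gases and magnets with relaxation: bounds on the dissipated energy and the position of its maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically driven system that relaxes toward equilibrium traces a hysteresis loop whose area is the energy dissipated per cycle. For noninteracting particles this energy has been found to grow linearly with the relaxation time $\tau$, pass through a maximum, and fall as $1/\tau$. We derive this behavior for arbitrary interactions and driving amplitudes. For a finite quantum system coupled to a general thermalizing Markovian bath, we prove both laws, together with upper and lower bounds valid at every $\tau$. When the drive couples to a conserved quantity and there is a single relaxation time, we prove that the maximum is unique for a class of waveforms that includes triangular and sinusoidal ones. It occurs at $\tau\le0.1661\,t_p$, where $t_p$ is the period. For every saturating response it also occurs at $\tau\ge0.1556\,t_p$, and this window is optimal. For atoms in a clean ring, we bound the loop area at every temperature independently of the interaction. Above a few percent of the Fermi temperature, the loop area of a hundred fermions is fixed to within $0.21\%$.

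## I. Introduction

Hysteresis in ring-shaped atomic superfluids has been observed and is a building block of atomtronic circuits [1]. It relies on metastable states. Rate-dependent hysteresis needs only a response that lags behind the drive [2], so it can also appear in a normal gas coupled to a reservoir.

Metcalf, Lai, and Chien [3] studied rate-dependent hysteresis in a two-state paramagnet, in noninteracting fermions on a ring, and in a spin-orbit coupled Fermi gas. In each case the dissipated energy $E$ was proportional to $\tau$ for strong dissipation and to $1/\tau$ for weak dissipation, with a maximum in between. The evidence consisted of numerical examples, asymptotic estimates, and a closed form for the paramagnet at high temperature. Their framework requires eigenstates that do not depend on the drive. They named a transverse magnetic field and contact interactions as cases outside it.

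Several parts of this picture are understood more generally. A sinusoidal drive gives a Debye curve in the relaxation approximation at any amplitude, because only the first harmonic of the response contributes to the area (see the review [4]). The linear law is known for a class of nonlinear one-variable equations [5], and slow-driving expansions give its coefficient for Markovian systems [6–8]. Weak damping is commonly treated by Floquet averaging [9]. Dissipation has been bounded by the lag behind equilibrium [10], and entropy production during relaxation by logarithmic Sobolev constants [11]. Near first-order transitions, metastability produces other scaling laws [4,12]. To our knowledge, these works neither bound the loop area on both sides at all $\tau$, nor establish the number and position of its maxima for a nonlinear response to a nonsinusoidal drive.

Here we obtain three results. First, the linear and inverse-linear laws hold for any finite system with a thermalizing bath, even when the eigenstates move with the drive, and they extend to two-sided bounds at all $\tau$. Second, when the drive couples to a conserved quantity and there is one relaxation time, the maximum is unique and its position obeys sharp bounds that contain no material parameter. Third, a clean ring gas with contact interactions belongs to this class, and its loop area can be bounded without solving the many-body problem.

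Section II introduces the systems and their dynamics. Section III derives the universal behavior of the dissipated energy. Section IV shows why the assumptions behind the single maximum are needed and then treats the interacting ring. Section V concludes.

## II. Hysteresis in interacting systems with dissipation

We set $\hbar=1$ and $\beta=1/(k_BT)$ with $T>0$. The Hamiltonian $H(t)$ has period $t_p$, and $\rho_{eq}(t)=e^{-\beta H(t)}/Z(t)$. After the training cycles the state $\rho(t)$ is periodic. The dissipated energy is $E=\oint\mathrm{Tr}(\rho\dot H)\,dt$, where $\oint$ runs over one period.

### A. Magnets in a longitudinal field

Suppose that the drive $\lambda(t)$ couples to a conserved quantity $X$:

$$H=H_0-\lambda X+c(\lambda),\qquad [H_0,X]=0, \tag{1}$$

where $c$ is a number. The relaxation approximation for the many-body density matrix [13] is

$$\dot\rho=-i[H,\rho]-(\rho-\rho_{eq})/\tau . \tag{2}$$

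Since $X$ commutes with $H$, its mean $M=\mathrm{Tr}(\rho X)$ obeys a closed equation:

$$\tau\dot M=m(\lambda)-M,\qquad E=-\oint M\,d\lambda . \tag{3}$$

The interactions enter only through the equilibrium curve $m(\lambda)=\mathrm{Tr}(\rho_{eq}X)$. This curve is nondecreasing because $m'=\beta\,\mathrm{Var}X$.

The two-state paramagnet has $\lambda=B$ and $m=\mu_B\tanh(\beta\mu_BB)$. Equation (1) also covers every Ising or XXZ magnet in a field along its symmetry axis.

We call the response *saturating* if $m'(\lambda)$ is even and nonincreasing in $|\lambda|$. The paramagnet is saturating. So is every finite Ising ferromagnet with pair couplings, since its magnetization is odd in $B$ and concave for $B\ge0$ by the Griffiths–Hurst–Sherman inequality [14].

### B. Atomic current from interacting atoms in a ring

Consider $N$ fermions or bosons of mass $m_f$, with any spin, on a ring of circumference $L$ threaded by a flux $\Phi=2\pi\phi$:

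$$H=E_u\sum_{j=1}^N(p_j+\phi)^2+V,\qquad p_j=-i\frac{\partial}{\partial\theta_j},\qquad E_u=\frac{2\pi^2}{m_fL^2}. \tag{4}$$

We assume that $Z$ is finite. We also assume that $V$ commutes with the total momentum $P=\sum_jp_j$, with the boost $G=e^{i\sum_j\theta_j}$, and with the reflection $\theta_j\to-\theta_j$. Contact interactions of any strength qualify, as do pair potentials that depend on distance.

Expanding the square gives Eq. (1) with $\lambda=\phi$ and $X=-2E_uP$. The many-body eigenstates can therefore be chosen independent of the flux, however complicated they are. This well-known consequence of Galilean invariance [15,16] removes the obstacle anticipated in Ref. [3]. The current is $J=J_0(\langle P\rangle+N\phi)$ with $J_0=E_u/\pi$, and $E=\oint J\,d\Phi$.

The Rashba gas of Ref. [3] also has the form (1), even with spin-independent interactions added. The spin rotation $\exp(i\sum_j\theta_j\sigma_j^z/2)$ turns the operator multiplying $\phi$ into a combination of $P$ and one component of the total spin, and both are conserved.

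Reference [3] uses Fermi–Dirac occupations $f_n$ with a chemical potential that fixes the mean particle number. This also leads to Eq. (3). If $x_n$ are the single-particle values of $X$ and $h_n=f_n(1-f_n)$, then
$$m'=\beta\Big[\sum h_nx_n^2-\Big(\sum h_nx_n\Big)^2\Big/\sum h_n\Big]\ge0 .$$

### C. General drives and reservoirs

A transverse field, a barrier, or a lattice spoils the conservation law, and a real reservoir has many relaxation rates. To include these effects, take a Hilbert space of any finite dimension. Let $H(t)$ be continuous and piecewise continuously differentiable, with $\rho_{eq}(t)$ not constant. The state evolves according to

$$\dot\rho=-i[H(t),\rho]+\tau^{-1}\mathcal L_t\rho , \tag{5}$$

where $\mathcal L_t$ is a dimensionless Lindblad generator, continuous and periodic in $t$. We call the bath *thermalizing* if two conditions hold.

(a) At each $t$, $\mathcal L_t\rho_{eq}(t)=0$, and the jump operators $L_j$ of $\mathcal L_t$ have no common nontrivial invariant subspace.

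(b) There is an $\alpha>0$ such that, for all $t$ and all states of full rank, the entropy production [17] obeys

$$\sigma\equiv-\mathrm{Tr}\big[(\mathcal L_t\rho)(\ln\rho-\ln\rho_{eq})\big]\ge\alpha D(\rho\|\rho_{eq}), \tag{6}$$

where $D(\rho\|\rho')=\mathrm{Tr}\,\rho(\ln\rho-\ln\rho')$.

Equation (2) satisfies both conditions with $\alpha=1$, since there $\sigma=D(\rho\|\rho_{eq})+D(\rho_{eq}\|\rho)$. Condition (b) is a modified logarithmic Sobolev inequality. Gao and Rouzé [18] proved it for every finite-dimensional generator that obeys quantum (GNS) detailed balance and has a unique steady state. Their lower bound on $\alpha$ depends only on the spectral gap and the steady state.

A periodic state exists by Brouwer's fixed-point theorem. It has full rank and is unique, by the following standard argument. Let $Q$ project onto the kernel of $\rho(t_0)$. The nonnegative function $\mathrm{Tr}\,Q\rho(t)$ vanishes at $t_0$, so its derivative $\tau^{-1}\sum_j\mathrm{Tr}(QL_j\rho L_j^\dagger)$ vanishes there too. The support of $\rho(t_0)$ is then invariant under every $L_j$, and (a) gives $Q=0$. If there were two periodic states, the line through them would contain a periodic state on the boundary of the state space, which would not have full rank.

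## III. Universal behavior of dissipated energy

### A. Linear and inverse-linear laws

For a periodic Hermitian operator, define $\|O\|_c=(\oint\|O(t)\|^2dt)^{1/2}$, where $\|\cdot\|$ is the operator norm. Choose any continuously differentiable periodic Hermitian $O(t)$ with
$$\Gamma\equiv\Big|\oint\mathrm{Tr}(\rho_{eq}\dot O)\,dt\Big|>0 .$$
One choice is $\dot O=\rho_{eq}-\bar\rho_{eq}$, where the bar denotes the time average. Put $c_0=\|\dot O+i[H,O]\|_c$ and $c_1=\|\mathcal L^\dagger O\|_c$. These constants do not depend on $\tau$.

**Result 1.** *For a thermalizing bath and every $\tau>0$,*

$$\frac{\alpha\Gamma^2}{2\beta}\,\frac{\tau}{(c_0\tau+c_1)^2}\;\le\;E\;\le\;\frac{2\beta}{\alpha}\min\left\{\tau\|\dot H\|_c^2,\ \frac{\|\mathcal L^\dagger H\|_c^2}{\tau}\right\}. \tag{7}$$

*The limits $C_s=\lim_{\tau\to0}E/\tau$ and $C_w=\lim_{\tau\to\infty}\tau E$ exist, are strictly positive, and equal*

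$$C_s=\oint\mathrm{Tr}\big(\dot H\,\mathcal L_t^{-1}\dot\rho_{eq}\big)dt,\qquad C_w=-\oint\mathrm{Tr}\big(H\,\mathcal L_t\rho_\infty\big)dt . \tag{8}$$

*Here $\mathcal L_t^{-1}$ acts on traceless operators. The state $\rho_\infty(t)$ is the unique periodic solution of $\dot\rho=-i[H,\rho]$ such that*

$$\oint\mathrm{Tr}(Y\mathcal L_t\rho_\infty)\,dt=0 \tag{9}$$

*for every periodic solution $Y(t)$ of $\dot Y=-i[H,Y]$.*

The forms of the two coefficients are those expected from slow-driving theory [6–8] and Floquet averaging [9]. Equation (7) adds that $E$ is comparable to $\tau/(t_p^2+\tau^2)$ over the whole range of $\tau$.

We first derive the bounds. Write $\delta=\rho-\rho_{eq}$, $D=D(\rho\|\rho_{eq})$, and $I=\oint D\,dt$. Since $\mathrm{Tr}(\rho_{eq}\dot H)$ is the time derivative of the free energy, $E=\oint\mathrm{Tr}(\delta\dot H)dt$. Equation (5) gives $\dot D=-\sigma/\tau+\beta\,\mathrm{Tr}(\delta\dot H)$. Integrating over a period and using Eq. (6), we obtain

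$$\beta E=\frac1\tau\oint\sigma\,dt\ge\frac{\alpha I}{\tau}. \tag{10}$$

Pinsker's inequality $\|\delta\|_1^2\le2D$ and the Cauchy–Schwarz inequality give, for any $Y(t)$,

$$\Big|\oint\mathrm{Tr}(\delta Y)\,dt\Big|\le\|Y\|_c\sqrt{2I}. \tag{11}$$

With $Y=\dot H$, Eqs. (10) and (11) yield $E\le\|\dot H\|_c\sqrt{2\beta\tau E/\alpha}$, which is the first upper bound. Periodicity of the mean energy gives
$$E=-\frac1\tau\oint\mathrm{Tr}(H\mathcal L_t\rho)\,dt=-\frac1\tau\oint\mathrm{Tr}(\delta\,\mathcal L_t^\dagger H)\,dt ,$$
and the same step yields the second.

For the lower bound, integrate $d\,\mathrm{Tr}(O\rho)/dt$ over a period. Since $[H,\rho_{eq}]=0$ and $\mathcal L_t\rho_{eq}=0$,

$$-\oint\mathrm{Tr}(\rho_{eq}\dot O)\,dt=\oint\mathrm{Tr}\Big[\delta\Big(\dot O+i[H,O]+\tau^{-1}\mathcal L_t^\dagger O\Big)\Big]dt . \tag{12}$$

Hence $\Gamma\le(c_0+c_1/\tau)\sqrt{2I}$. Substituting this into Eq. (10) completes Eq. (7).

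Now let $\tau\to0$. Equations (7) and (10) give $I=O(\tau^2)$, so $\delta/\tau$ is bounded in $L^2$. Equation (12) holds for every smooth periodic $O$, so each weak limit $\xi$ of $\delta/\tau$ satisfies $\mathcal L_t\xi=\dot\rho_{eq}$. By Eq. (6), $\mathcal L_t$ annihilates no nonzero traceless Hermitian operator. Thus $\xi$ is unique, and $E/\tau\to\oint\mathrm{Tr}(\dot H\xi)dt=C_s$.

Finally, let $\tau\to\infty$. The periodic states are uniformly Lipschitz in $t$, so every sequence of them has a uniformly convergent subsequence. Its limit solves $\dot\rho=-i[H,\rho]$. It also satisfies Eq. (9), because $d\,\mathrm{Tr}(Y\rho)/dt=\tau^{-1}\mathrm{Tr}(Y\mathcal L_t\rho)$ at every finite $\tau$.

For any state with these two properties, the projector $Q(t)$ onto its kernel is an admissible $Y$. Equation (9) then reads $\oint\sum_j\mathrm{Tr}(QL_j\rho L_j^\dagger)dt=0$, which forces $Q=0$. Uniqueness follows as in Sec. II C, and $\tau E\to C_w$. The lower bound in Eq. (7) shows that both limits are positive.

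### B. Uniqueness and position of the maximum

Result 1 implies that a maximum exists, but it allows several. We now return to Eq. (3), which needs no restriction on the dimension. We assume only that $m$ is continuously differentiable, nondecreasing, and not constant over the swept range.

Let the continuous drive satisfy $\lambda(-t)=\lambda(t)$ and $\lambda(t+t_p/2)=-\lambda(t)$, and let it decrease from $\lambda_0$ to $-\lambda_0$ during $0<t<t_p/2$. A constant bias can be absorbed into $m$. We call the drive *admissible* if its speed $v=-\dot\lambda$ is a concave function of time on this interval. The triangular wave used in Ref. [3] is admissible, as are the sinusoid and linear ramps with parabolically rounded corners.

Put $y=t_p/(4\tau)$, and define $y_0\approx1.5055$ and $y_1\approx1.6061$ as the positive roots of
$$y_0\sinh y_0=\cosh y_0\,(\cosh y_0-1),\qquad y_1\tanh^2y_1=2(y_1-\tanh y_1).$$

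**Result 2.** *For Eq. (3) with an admissible drive of any amplitude, the following hold.*

*(i) The limits $C_s$ and $C_w$ exist and are positive, and $-1<d\ln E/d\ln\tau<1$ for all $\tau$.*

*(ii) $E(\tau)$ has exactly one stationary point $\tau_*$, which is its maximum. Moreover,*

$$\tau_*\le\frac{t_p}{4y_0}<0.1661\,t_p,\qquad E\le C_s\tau\,(1-\operatorname{sech}y). \tag{13}$$

*(iii) If the response is saturating, then also*

$$\tau_*\ge\frac{t_p}{4y_1}>0.1556\,t_p,\qquad E\ge C_s\tau\Big(1-\frac{\tanh y}{y}\Big). \tag{14}$$

*The constants $y_0$ and $y_1$ and the two bounds on $E$ are optimal.*

The derivation writes every loop as a positive superposition of the loops of sharp level crossings, in the spirit of Preisach's superposition of elementary switches [2].

*Superposition.* Measure time in units of $t_p/4$. Then $v$ is odd, $v(t+2)=-v(t)$, and $v(2-t)=v(t)$. Define $r(t)=m'(\lambda(t))v(t)$, which is odd and is nonnegative on $(0,2)$.

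The periodic solution of Eq. (3) is $M(t)=\int_0^\infty ye^{-ys}m(\lambda(t-s))\,ds$. Therefore $E=\int_0^\infty ye^{-ys}F(s)\,ds$, where
$$F(s)=\oint m(\lambda(t))\,v(t+s)\,dt=-\oint\lambda(t+s)\,r(t)\,dt .$$
Since $F(0)=0$, integration by parts gives

$$E=\int_0^\infty e^{-ys}K(s)\,ds,\qquad K(s)=F'(s)=\int_0^2k_t(s)\,r(t)\,dt, \tag{15}$$

with $k_t(s)=v(t+s)+v(t-s)$. The function $K$ is continuous and even, and $K(s+2)=-K(s)$. In particular, $K(1)=0$.

The key property is that $k_t(s)$ is nonincreasing for $0\le s<1$. Since $k_{2-t}=k_t$, it suffices to consider $0<t\le1$.

- For $s<t$, both arguments lie in $(0,2)$, and the property follows from concavity.
- At $s=t$, the function jumps by $-2v(0^+)\le0$.
- For $s>t$, we have $k_t(s)=v(s+t)-v(s-t)$. Both arguments again lie in $(0,2)$, and concavity applies.

Thus $K$ is nonincreasing on $[0,1]$, and $K(1-u)=\nu([0,u))$ defines a positive measure $\nu$ on $0\le u<1$. Its total mass is $K(0)=2\int_0^2vr\,dt>0$.

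It follows that $K$ is the $\nu$-superposition of antiperiodic step functions equal to $1$, $0$, and $-1$ on $(0,1-u)$, $(1-u,1+u)$, and $(1+u,2)$, respectively. Taking their Laplace transforms gives

$$E=\int w_u(y)\,d\nu(u),\qquad w_u(y)=\frac1y\left[1-\frac{\cosh uy}{\cosh y}\right]. \tag{16}$$

We have $yw_u\to1$ as $y\to\infty$ and $w_u/y\to(1-u^2)/2$ as $y\to0$. This gives $C_s\tau=K(0)/y$ and $C_w=(t_p/8)\int(1-u^2)\,d\nu$. The bound on $E$ in Eq. (13) follows from $w_u\le w_0$.

*Slopes.* With $y_\pm=(1\pm u)y/2$, we can write $w_u=2\sinh y_+\sinh y_-/(y\cosh y)$. Hence

$$S_u\equiv\frac{\partial\ln w_u}{\partial\ln y}=g(y_+)+g(y_-)-1-y\tanh y,\qquad g(z)=z\coth z . \tag{17}$$

The function $g$ is convex, since $g''=2(g-1)/\sinh^2z>0$, and $y_++y_-=y$. So $S_u$ increases with $u$. Its extreme values are
$$S_0=y\coth(y/2)-y\tanh y-1>-1,\qquad S_1=\frac{2y}{\sinh2y}<1 .$$
The slope $d\ln E/d\ln y=-d\ln E/d\ln\tau$ is the average of $S_u$ with weight $w_u\,d\nu$. This proves (i).

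*Uniqueness.* Let $f_u=\cosh(uy)/\cosh y$ and $z=\tanh y$, and let primes denote derivatives with respect to $y$. Then $(y^2w_u')'=-yf_u''$, and
$$f_u''/f_u=u^2-2uz\tanh(uy)+2z^2-1 .$$

For $u=0$, the right side changes sign once, from negative to positive. So $y^2w_0'$ starts from zero, rises, and then falls to $-1$. It has a single positive zero, which is $y_0$. Direct evaluation gives $w_0'(3/2)>0$, so $y_0>3/2$. Since $S_u\ge S_0$, it follows that $dE/dy>0$ for $y<y_0$.

For general $u$, concavity of the hyperbolic tangent gives $\tanh(uy)\le z-(1-u)y(1-z^2)$. Therefore

$$\frac{f_u''}{f_u}\ge(1-u)\Big[(1-u)(2z^2-1)+2u(1-z^2)(yz-1)\Big]. \tag{18}$$

The right side is positive for $y\ge3/2$, where $z>0.9$. Thus $y^2\,dE/dy$ is strictly decreasing on $[3/2,\infty)$. It must become negative, because $E>0$ and $E\to0$ as $y\to\infty$. It therefore has exactly one zero, located at $y\ge y_0$. This proves (ii).

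*Saturating response.* Both factors of $r(t)$ are now symmetric about $t=1$ and nonincreasing in $|t-1|$. So on $(0,2)$, $r$ is a superposition of indicator functions of the intervals $|t-1|<a$, with a positive weight $d\eta(a)$ on $0<a\le1$. The symmetries of $\lambda$ give
$$\int_{1-a}^{1+a}k_t(1-u)\,dt=2[\lambda(a-u)-\lambda(a+u)]=2\int_0^uk_a(u')\,du' .$$
Hence $\nu$ has the density $2\int k_a(u)\,d\eta(a)$, which is nonincreasing in $u$.

Now apply Chebyshev's integral inequality. A nonincreasing density lowers the average of the increasing function $S_u$, and it raises the average of the decreasing function $w_u$, compared with a constant density. A constant density gives
$$\bar w(y)=\int_0^1w_u\,du=\frac{y-\tanh y}{y^2}.$$
Therefore $E\ge K(0)\bar w$ and $d\ln E/d\ln y\le d\ln\bar w/d\ln y$. The function $\bar w$ is itself of the form (16), so it has a single maximum, which is at $y_1$. It follows that $dE/dy<0$ for $y>y_1$, which proves (iii).

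*Optimality.* For the triangular wave, $v=\lambda_0$ on $(0,2)$, and Eq. (16) becomes

$$E=2\lambda_0\int_{-\lambda_0}^{\lambda_0}w_{|\lambda|/\lambda_0}(y)\,dm(\lambda). \tag{19}$$

For the two-state paramagnet, $E/K(0)$ tends to $w_0$ as $\beta\mu_B\lambda_0\to\infty$ and to $\bar w$ as $\beta\mu_B\lambda_0\to0$. These two limits saturate Eqs. (13) and (14), respectively. This completes the derivation.

The sinusoidal value $\tau_*=t_p/2\pi\approx0.1592\,t_p$ lies inside the window. Equation (19) also shows that a triangular loop fills at most the fraction $w_0(y_0)\approx0.383$ of the rectangle $2\lambda_0\times[m(\lambda_0)-m(-\lambda_0)]$.

## IV. Interaction effects

### A. Limits of the single-maximum law

Among smooth waveforms with the stated symmetries, concavity of the speed is necessary for statement (i) to hold for all systems. Equation (15) does not use concavity, and at large $y$,
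$$y\int_0^\infty e^{-ys}k_t(s)\,ds=2v(t)+2v''(t)/y^2+o(y^{-2}).$$
Suppose that $v''(t_0)>0$, and bias a paramagnet so that its levels cross at $\lambda(t_0)$. At low temperature $r$ concentrates at $t_0$, so $E>C_s\tau$ for some $\tau$. The logarithmic slope must then exceed one somewhere.

Conservation of $X$ is also needed. Consider the transverse-field model of Ref. [3], with a static bias:
$$H=B_x\sigma_x+(B_1+\epsilon\cos\omega t)\sigma_z .$$
Its level splitting is $\Omega=2(B_x^2+B_1^2)^{1/2}$. Work in the eigenbasis at $\epsilon=0$, with transition frequencies $\omega_{kl}$. To first order in $\epsilon$, Eq. (2) reads
$$\dot\delta_{kl}=-(i\omega_{kl}+1/\tau)\,\delta_{kl}-(\dot\rho_{eq})_{kl}.$$
Solving it gives the Van Vleck–Weisskopf form [13]

$$E=\pi\epsilon^2\omega\tau\left[\frac{\chi_\parallel}{1+\omega^2\tau^2}+\sum_\pm\frac{\chi_\perp}{1+(\omega\pm\Omega)^2\tau^2}\right]+o(\epsilon^2), \tag{20}$$

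where $\chi_\parallel=\beta(2B_1/\Omega)^2\operatorname{sech}^2(\beta\Omega/2)$ and $\chi_\perp=\Omega^{-1}(2B_x/\Omega)^2\tanh(\beta\Omega/2)$.

Choose $\Omega=1.01\,\omega$, and choose $B_x/B_1$ so that $\chi_\perp=\chi_\parallel/100$. At $\omega\tau=1$, $10$, and $100$, the leading term of $E/(\pi\epsilon^2\chi_\parallel)$ is $0.51$, $0.20$, and $0.51$. For small $\epsilon$ there are thus at least two maxima, although Result 1 still applies. A transverse field preserves both asymptotic laws but can destroy the single maximum.

### B. Hysteresis in interacting ring gases

By Sec. II B, statements (i) and (ii) of Result 2 hold for the gas (4) at any interaction strength. The magnitude of its loop can also be bounded. Define $n(\phi)=-\langle P\rangle_{eq}/N$, so that $m=2NE_un$ and the persistent current is $NJ_0[\phi-n(\phi)]$. Let $b=\beta NE_u$ and $\vartheta(\phi)=\sum_{l\in\mathbb Z}e^{-b(l+\phi)^2}$, and put

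$$n_-(\phi)=\phi+\frac{\vartheta'(\phi)}{2b\,\vartheta(\phi)},\qquad n_+(\phi)=\phi+\frac{\vartheta'(\phi+\frac12)}{2b\,\vartheta(\phi+\frac12)} . \tag{21}$$

Reflection symmetry makes $n$ odd. For a triangular sweep between $\pm\phi_0$, integrating Eq. (19) by parts gives

$$E=\mathcal E[n]\equiv\frac{8NE_u}{\cosh y}\int_0^{\phi_0}n(\phi)\sinh\frac{y\phi}{\phi_0}\,d\phi . \tag{22}$$

**Result 3.** *For every interaction allowed in Sec. II B and every temperature, $n_-\le n\le n_+$ on $0\le\phi\le1/2$. Hence $\mathcal E[n_-]\le E\le\mathcal E[n_+]$ for $\phi_0\le1/2$ and all $\tau$. For every $\phi_0$ and $\tau$,*

$$\left|\frac{E}{E_D}-1\right|\le\varepsilon,\qquad E_D=8NE_u\phi_0^2\,\frac{y-\tanh y}{y^2},\qquad \varepsilon=\frac{4\zeta q}{(1-q)^2(1-q^2)}, \tag{23}$$

*where $\zeta=\pi^2k_BT/(NE_u)$ and $q=e^{-\zeta}$.*

To derive this, separate the center of mass [15,16]:
$$H=H_{int}+\frac{E_u}{N}(P+N\phi)^2,\qquad H_{int}=E_u\sum_j(p_j-P/N)^2+V .$$
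The boost $G$ commutes with $H_{int}$ and shifts $P$ by $N$. The trace $Z_k$ of $e^{-\beta H_{int}}$ in the sector $P=k$ therefore depends only on $k$ modulo $N$. Reflection gives $Z_k=Z_{-k}$. Consequently,

$$Z(\phi)=\sum_{k=0}^{N-1}Z_k\,\vartheta(\phi+k/N),\qquad n=\phi+\frac{Z'}{2bZ}. \tag{24}$$

Thus $Z$ is a positive combination of the functions $\Theta(\phi,x)=\vartheta(\phi+x)+\vartheta(\phi-x)$ with $0\le x\le1/2$.

By the method of images, $\Theta$ is proportional to the heat kernel on $[0,1/2]$ with reflecting ends. This kernel is totally positive [19]. In particular, for $\phi_1<\phi_2$ and $x_1<x_2$,
$$\Theta(\phi_1,x_1)\Theta(\phi_2,x_2)-\Theta(\phi_1,x_2)\Theta(\phi_2,x_1)\ge0 .$$
Indeed, the normalized determinant solves the heat equation in the triangle $\phi_1<\phi_2$, vanishes on the diagonal, and has zero normal derivative on the other sides. It starts from a positive point mass, so it stays nonnegative.

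It follows that $\partial_\phi\ln\Theta$ is nondecreasing in $x$. Since $Z'/Z$ is a weighted average of this quantity, it lies between the values at $x=0$ and $x=1/2$. This is the statement $n_-\le n\le n_+$. The kernel in Eq. (22) is positive, so the bounds on $E$ follow.

For Eq. (23), Poisson summation and the Jacobi product formula give
$$\vartheta(\phi)\propto\prod_{l\ge1}\big(1+2q^{2l-1}\cos2\pi\phi+q^{4l-2}\big).$$
Each factor is at least $(1-q)^2$, and $|\sin2\pi\phi|\le2\pi|\phi|$. Therefore
$$\left|\frac{\vartheta'(\phi)}{\vartheta(\phi)}\right|\le\frac{8\pi^2q\,|\phi|}{(1-q)^2(1-q^2)} .$$
The same estimate holds for $\vartheta(\phi+\frac12)$, which is obtained by replacing $q$ with $-q$. Hence $|n-\phi|\le\varepsilon\phi$ on $[0,1/2]$. Since $n-\phi$ is odd and has period one, this inequality extends to all $\phi\ge0$. Equation (22) with $n=\phi$ gives $E_D$, which completes the derivation.

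For even $N$, the bounds $n_\pm$ are optimal in this class of interactions. Adding $U[1\mp\cos(2\pi P/N)]$ to $V$ and letting $U\to\infty$ leaves only the term $k=0$ or $k=N/2$ in Eq. (24). Vignale [20] bounded the persistent current by $NJ_0/2$ at all temperatures, even with impurities. For clean rings, Eq. (21) sharpens this to a bound that depends on the flux and decays exponentially with temperature.

Two consequences are suited to experiment. First, a sweep through one flux quantum, $\phi_0=1/2$, changes $n$ by exactly one. Equation (19) then gives
$$C_s=8NE_u/t_p$$
at every temperature and for every interaction.

Second, $\varepsilon<0.0021$ whenever $k_BT\ge NE_u$. For $100$ spin-polarized fermions, $k_BT_F\approx2500E_u$, so this condition is $T\gtrsim0.04\,T_F$. The persistent current is then exponentially small, but the loop keeps the temperature-independent area $E_D$, because the momentum still lags behind the flux. Observing the hysteresis therefore does not require the cooling to about $0.01\,T_F$ that Ref. [3] estimated for the persistent current.

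## V. Conclusion

The linear and inverse-linear dependence of the dissipated energy on the relaxation time holds for every finite system with a thermalizing Markovian bath. It requires neither free particles nor drive-independent eigenstates, and it extends to two-sided bounds at all relaxation times.

When the drive couples to a conserved quantity and there is one relaxation time, every admissible waveform produces exactly one maximum. For saturating responses it lies between $0.1556\,t_p$ and $0.1661\,t_p$. Locating the maximum thus determines $\tau$ to within about $3.3\%$, with no knowledge of the interactions, the temperature, or the amplitude. A maximum outside this window would show that one of the assumptions fails.

Interacting atoms in a clean ring have a single maximum, and their loop area obeys bounds that do not depend on the interaction. All of these results take the master equation as given. Its microscopic validity under fast driving is a separate question, as is the shape of the maximum for a reservoir with many relaxation rates.
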